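\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\SQ}[1]{\mathrm{SQ}_{<#1}}
\newcommand{\SQeq}[1]{\mathrm{SQ}_{#1}}
\newcommand{\Q}[1]{(\mathrm{Q}_{#1})}
\newcommand{\Ros}{\mathrm{Ros}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

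\begin{document}

\title{Transfinite square renormings of Banach spaces containing $c_0(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca proved that, if $\cf(\kappa)>\aleph_0$, then a Banach space of density $\kappa$ containing $c_0(\kappa)$ has an equivalent $\SQ{\cf(\kappa)}$ norm. They asked whether every Banach space containing $c_0(\kappa)$ has an equivalent $\SQ{\kappa}$ norm. We study this question for uncountable $\kappa$. The answer is positive at strong limit cardinals. At a successor cardinal $\kappa>\aleph_1$ it is positive if, and only if, a partition form of Rosenthal's lemma fails at $\kappa$. Under $V=L$ it is positive exactly at the limit cardinals, while, relative to a huge cardinal, it can be positive at all successors of regular cardinals. For spaces of density $\kappa$, GCH allows $\cf(\kappa)$ to be replaced by $\kappa$, but ZFC alone does not.
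\end{abstract}

\maketitle

\section{Introduction}

The presence of some classical subspaces can be detected by renorming. A Banach space contains $\ell_1$ exactly when it has an equivalent octahedral norm \cite{Go}, and it contains $c_0$ exactly when it has an equivalent almost square norm \cite{ALL,BLR}. The first result has a counterpart at every uncountable cardinal $\kappa$. By \cite[Theorem 1.3]{AMR}, a space contains $\ell_1(\kappa)$ if, and only if, it can be renormed so that each subspace of density less than $\kappa$ is $L$-orthogonal to some unit vector.

The corresponding notion for $c_0(\kappa)$ is due to Avil\'es, Ciaci, Langemets, Lissitsin and Rueda Zoca \cite{ACLLR}. A Banach space $X$ is $\SQ{\kappa}$ if, whenever $A\subset S_X$ and $|A|<\kappa$, some $y\in S_X$ satisfies
\[
\|x\pm y\|\leq 1\quad\text{for all }x\in A.
\]
They observed that such a space contains $c_0(\kappa)$. Their main renorming result \cite[Theorem 3.6]{ACLLR} is a partial converse: if $\cf(\kappa)>\aleph_0$ and $X$ is a space of density $\kappa$ containing $c_0(\kappa)$, then $X$ has an equivalent $\SQ{\cf(\kappa)}$ norm. They asked whether the full converse holds, that is, whether the following statement is true:
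\begin{itemize}
\item[$\Q\kappa$] Every Banach space containing $c_0(\kappa)$ has an equivalent $\SQ\kappa$ norm.
\end{itemize}
Our aim is to determine for which uncountable cardinals $\Q\kappa$ holds, and how far their theorem can be extended.

Section \ref{sec:positive} contains the constructions of norms, none of which restricts the density. A space containing $c_0(\kappa)$ has an equivalent $\SQ{\lambda^+}$ norm as soon as $\lambda$ is infinite and $2^\lambda<\kappa$, and $\Q\kappa$ holds at every uncountable strong limit cardinal (Theorem \ref{thm:positive}). We also show that $\Q\kappa$ follows from the existence of what we call a weak lifting on $\kappa$. The space $\ell_\infty(\kappa)$, whose case was left open in \cite{ACLLR}, always has an $\SQ\kappa$ renorming, so counterexamples must be sought elsewhere. Section \ref{sec:twisted} introduces the twisted sums which provide them.

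Section \ref{sec:successor} contains the main result, Theorem \ref{thm:main}. For a successor cardinal $\kappa>\aleph_1$, the statement $\Q\kappa$ is equivalent to the existence of a weak lifting on $\kappa$, and also to the failure of a partition form of Rosenthal's lemma. Moreover, it can be tested on a single space of density $2^\kappa$. For $\kappa=\aleph_1$ the first condition is still sufficient and the second is still necessary. This has two consequences.
\begin{itemize}
\item If $V=L$, then an uncountable cardinal $\kappa$ satisfies $\Q\kappa$ if, and only if, it is a limit cardinal. At every successor cardinal there is a counterexample of density $\kappa^+$, the least possible (Corollary \ref{cor:L}).
\item Relative to a huge cardinal, it is consistent that $\Q\kappa$ holds at every uncountable $\kappa$ other than the successors of singular cardinals (Corollary \ref{cor:huge}). Thus $\Q{\aleph_n}$ is independent of ZFC for each $n\geq1$.
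\end{itemize}

Section \ref{sec:density} returns to spaces of density $\kappa$. Under GCH, the conclusion of \cite[Theorem 3.6]{ACLLR} improves to $\SQ\kappa$ for every uncountable $\kappa$, including those of countable cofinality (Corollary \ref{cor:GCH}). On the other hand, for each singular $\kappa$ there is a ccc extension in which $\SQ{\cf(\kappa)^+}$ cannot be achieved (Theorem \ref{thm:forcing}). The cases that we do not settle are listed at the end.

\textbf{Terminology.} Banach spaces are real, and ``contains'' refers to isomorphic copies. We write $\SQeq\lambda$ for $\SQ{\lambda^+}$, and $\|x\|_{X/Y}$ for the distance from $x$ to a subspace $Y$. A \emph{measure} on $\kappa$ is a finite, non-negative, finitely additive function defined on all subsets of $\kappa$. We identify it with a positive functional on $\ell_\infty(\kappa)$. It is \emph{free} if it vanishes on finite sets or, equivalently, on $c_0(\kappa)$. An element $h\in\ell_1(\kappa)$ also acts on $\ell_\infty(\kappa)$. We write $h(A)=h(\one_A)$ for $A\subset\kappa$, and $|h|$ for the variation of $h$. Our reference for set theory is \cite{Je}.

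\section{Square norms from flat seminorms}\label{sec:positive}

All of our renormings are assembled from seminorms of the following kind.

\begin{definition}
Let $\lambda<\kappa$ be infinite cardinals and let $F$ be a closed subspace of $\ell_\infty(\kappa)$. A seminorm $q\leq2\|\cdot\|_\infty$ on $\ell_\infty(\kappa)$ is \emph{$\lambda$-flat over $F$} if, for every $A\subset\frac12B_{\ell_\infty(\kappa)}$ with $|A|\leq\lambda$, there is $v\in B_F$ such that $q(v)=1$ and $q(a\pm v)\leq1$ for all $a\in A$.
\end{definition}

As in \cite[Theorem 3.6]{ACLLR}, the norm in the next lemma involves the distance to a subspace. Here this term has a large weight, which makes a vector of the unit ball small on all but finitely many blocks of coordinates.

\begin{lemma}\label{lem:glue}
Let $\aleph_0<\nu\leq\kappa$ be cardinals and let $F$ be a closed subspace of $\ell_\infty(\kappa)$. Suppose that for every infinite $\lambda<\nu$ there is a $\lambda$-flat seminorm over $F$. Then every Banach space $X$ containing $c_0(\kappa,F)$ has an equivalent $\SQ\nu$ norm.
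\end{lemma}

\begin{proof}
Choose seminorms $q_i\leq 2\|\cdot\|_\infty$, $i<\kappa$, so that, for each infinite $\lambda<\nu$, $\kappa$ many of them are $\lambda$-flat over $F$. Let $S$ be an isomorphism from a subspace $Y\subset X$ onto $c_0(\kappa,F)$. Applying the Hahn--Banach theorem to each coordinate, extend $S$ to an operator $T=(T_i)_{i<\kappa}:X\to\ell_\infty(\kappa,\ell_\infty(\kappa))$. Put
\[
\nn x:=\tfrac12\|Tx\|\vee4\|T\|\,\|x\|_{X/Y}\vee\bigvee_{i<\kappa}q_i(T_ix).
\]
This is dominated by a multiple of $\|x\|$. It is an equivalent norm because, for every $u\in Y$,
\[
\|x\|\leq\|S^{-1}\|\,\|Tx\|+(1+\|S^{-1}\|\,\|T\|)\,\|x-u\|.
\]

If $\nn x\leq1$, then $\|Tx-Su\|<1/3$ for some $u\in Y$. Hence $\|T_ix\|_\infty\leq1/2$ for all but finitely many $i$. Now let $A$ be a subset of the new unit sphere with $|A|\leq\lambda$, where $\aleph_0\leq\lambda<\nu$. There is $i<\kappa$ such that $q_i$ is $\lambda$-flat over $F$ and $\|T_ix\|_\infty\leq1/2$ for all $x\in A$. Take $v\in B_F$ given by flatness for $T_i(A)$, and let $y\in Y$ satisfy $T_iy=v$ and $T_jy=0$ for $j\neq i$. Then $\nn y=1$. For $x\in A$, adding $\pm y$ changes neither $\|x\|_{X/Y}$ nor the blocks $T_jx$ with $j\neq i$. Since $\|T_i(x\pm y)\|_\infty\leq3/2$ and $q_i(T_i(x\pm y))\leq1$, we get $\nn{x\pm y}\leq1$.
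\end{proof}

Note that $c_0(\kappa,c_0(\kappa))$ is isometric to $c_0(\kappa)$, and that $c_0(\kappa,\ell_\infty(\kappa))$ embeds into $\ell_\infty(\kappa)$.

\begin{theorem}\label{thm:positive}
Let $\kappa$ be uncountable and let $X$ be a Banach space containing $c_0(\kappa)$.
\begin{itemize}
\item[(a)] If $\lambda$ is infinite and $2^\lambda<\kappa$, then $X$ has an equivalent $\SQeq\lambda$ norm.
\item[(b)] If $\kappa$ is a strong limit cardinal, then $X$ has an equivalent $\SQ\kappa$ norm.
\item[(c)] If $X$ is a dual space, then $X$ has an equivalent $\SQ\kappa$ norm.
\end{itemize}
\end{theorem}

\begin{proof}
For (a) and (b), it suffices by Lemma \ref{lem:glue} to show that
\[
q(a):=\tfrac12\bigvee_{\alpha,\beta<\kappa}|a(\alpha)-a(\beta)|
\]
is $\lambda$-flat over $c_0(\kappa)$ whenever $2^\lambda<\kappa$. Let $A\subset\frac12B_{\ell_\infty(\kappa)}$ with $|A|\leq\lambda$. As $|\mathbb R^A|<\kappa$, there are $\alpha\neq\beta$ with $a(\alpha)=a(\beta)$ for all $a\in A$. Let $v:=\one_{\{\alpha\}}-\one_{\{\beta\}}$, so that $q(v)=1$. The pair $\{\alpha,\beta\}$ contributes exactly $1$ to $q(a\pm v)$, and any other pair contributes at most $\frac12+\frac12$.

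For (c), a dual space containing $c_0(\kappa)$ contains $\ell_\infty(\kappa)$ \cite[Corollary 1.2]{Ro}. So it suffices to find a seminorm which is $\lambda$-flat over $\ell_\infty(\kappa)$ for every infinite $\lambda<\kappa$. Identify $\kappa$ with a dense subset of $\{-1,1\}^\kappa$, and extend the Haar integral on $C(\{-1,1\}^\kappa)$ to a probability measure $m$ on $\kappa$. The coordinate functions $r_\xi$, $\xi<\kappa$, are orthonormal for the form $m(ab)$. Put $q(a):=\bigvee_{\xi<\kappa}|m(ar_\xi)|$. By Bessel's inequality, each $a$ has only countably many non-zero coefficients $m(ar_\xi)$. If $|A|<\kappa$, there is therefore $\xi$ with $m(ar_\xi)=0$ for all $a\in A$, and $v:=r_\xi$ is as required.
\end{proof}

When $\kappa$ is not a strong limit, a small family of functions can separate its points. We then compare a point with a free measure, instead of another point. This idea comes from \cite{BLR} and \cite[Proposition 3.5 and Theorem 3.6]{ACLLR}.

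\begin{definition}
A \emph{weak lifting} on an uncountable cardinal $\kappa$ is a family $(g_\alpha)_{\alpha<\kappa}$ of free probability measures on $\kappa$ such that, for every $A\subset\ell_\infty(\kappa)$ with $|A|<\kappa$, there is $\alpha<\kappa$ with $g_\alpha(a)=a(\alpha)$ for all $a\in A$.
\end{definition}

\begin{proposition}\label{prop:lifting}
If there is a weak lifting on $\kappa$, then $\Q\kappa$ holds.
\end{proposition}

\begin{proof}
Put $q(a):=\bigvee_{\alpha<\kappa}|a(\alpha)-g_\alpha(a)|$. Given $A\subset\frac12B_{\ell_\infty(\kappa)}$ with $|A|<\kappa$, take $\alpha$ as in the definition and let $v:=\one_{\{\alpha\}}$. Every $g_\beta$ vanishes at $v$, so $q(v)=1$. In $q(a\pm v)$, the term of index $\alpha$ equals $1$ and the others are at most $2\|a\|_\infty\leq1$. Now apply Lemma \ref{lem:glue}.
\end{proof}

Weak liftings can be obtained from liftings of ideals, which were studied in connection with irresolvable spaces in \cite{KST,Sh}. We include the short arguments.

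\begin{example}\label{ex:lifting}
Let $\mathcal I$ be a proper $\kappa$-complete ideal on an uncountable cardinal $\kappa$, containing the singletons. Suppose that $(\mathcal U_\alpha)_{\alpha<\kappa}$ are free ultrafilters on $\kappa$ such that
\begin{equation}\label{eq:lift}
B':=\{\alpha\in B:B\notin\mathcal U_\alpha\}\in\mathcal I\quad\text{for every }B\subset\kappa.
\end{equation}
Then $g_\alpha:=\lim_{\mathcal U_\alpha}$ is a weak lifting. Indeed, given $A$, choose $\alpha$ outside $B'$ for all the sets $B=\{a<t\}$ and $B=\{a>t\}$ with $a\in A$ and $t\in\mathbb Q$. Such ultrafilters exist in the following two cases.

(a) \emph{$\kappa$ is real-valued measurable.} Let $\mathcal I$ be the null ideal of a $\kappa$-additive probability defined on $\mathcal P(\kappa)$ and vanishing on points. The lifting theorem \cite{Ma} gives a Boolean endomorphism $\ell$ of $\mathcal P(\kappa)$ with kernel $\mathcal I$ such that $\ell(B)\mathbin\triangle B\in\mathcal I$ for all $B$. Put $\mathcal U_\alpha:=\{B:\alpha\in\ell(B)\}$.

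(b) \emph{$\kappa$ carries a normal $\kappa$-dense ideal $\mathcal I$.} Here density means that there are sets $D_\xi\notin\mathcal I$, $\xi<\kappa$, such that every set outside $\mathcal I$ contains one of them modulo $\mathcal I$. Let $N$ be the set of those $\alpha$ for which $\alpha\in\bigcap_{\xi\in s}D_\xi\in\mathcal I$ for some finite $s\subset[0,\alpha)$. By normality, $N\in\mathcal I$. For $\alpha\notin N$, let $\mathcal U_\alpha$ be an ultrafilter disjoint from $\mathcal I$ which contains every $D_\xi$ with $\xi<\alpha$ and $\alpha\in D_\xi$. For $\alpha\in N$, take any free ultrafilter. If \eqref{eq:lift} failed for $B$, we could choose $\xi$ with $D_\xi\setminus B'\in\mathcal I$, and then $\alpha>\xi$ in $(D_\xi\cap B')\setminus N$. This gives $D_\xi\in\mathcal U_\alpha$ and hence $B\in\mathcal U_\alpha$, contrary to $\alpha\in B'$.
\end{example}

\section{A family of twisted sums}\label{sec:twisted}

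We now build spaces containing $c_0(\kappa)$ in which the vectors that witness squareness are forced to lie in $c_0(\kappa)$. The model is the space of Johnson and Lindenstrauss \cite{JL}, which is obtained from an almost disjoint family. We need to allow arbitrary families of sets, and this is the reason for the absolute values in \eqref{eq:Z}.

Let $\kappa$ be uncountable and let $\mathscr A=(A_\gamma)_{\gamma\in\Gamma}$ be a family of subsets of $\kappa$, with repetitions allowed. Denote by $[v]$ the class of $v\in\ell_\infty(\kappa)$ in $\ell_\infty(\kappa)/c_0(\kappa)$. Let $Z$ be the completion of $c_{00}(\Gamma)$ under the norm
\begin{equation}\label{eq:Z}
\|a\|_Z:=\|a\|_2\vee\Big\|\Big[\sum_{\gamma\in\Gamma}|a_\gamma|\one_{A_\gamma}\Big]\Big\|.
\end{equation}
The unit vectors $e_\gamma$ form a $1$-unconditional basis of $Z$. In particular, an element of $Z$ is determined by its coordinates, so the formal inclusion $J:Z\to\ell_2(\Gamma)$ is injective. The formula $Re_\gamma:=[\one_{A_\gamma}]$ defines an operator $R:Z\to\ell_\infty(\kappa)/c_0(\kappa)$ with $\|R\|\leq1$. Define
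\[
X_{\mathscr A}:=\{(v,z)\in\ell_\infty(\kappa)\oplus_\infty Z:[v]=Rz\},\qquad x_\gamma:=(\one_{A_\gamma},e_\gamma)\in S_{X_{\mathscr A}}.
\]
The map $(v,z)\mapsto z$ sends $X_{\mathscr A}$ onto $Z$. Its kernel is $c_0(\kappa)\times\{0\}$, which we identify with $c_0(\kappa)$. Thus $X_{\mathscr A}$ has density $\kappa\vee|\Gamma|$. For $f\in X_{\mathscr A}^*$, let $h_f\in\ell_1(\kappa)$ be the restriction of $f$ to $c_0(\kappa)$.

\begin{lemma}\label{lem:functionals}
For every $f\in X_{\mathscr A}^*$ there are a free measure $\mu_f$ on $\kappa$ and a countable set $\Gamma_f\subset\Gamma$ such that
\[
|f(x_\gamma)-h_f(A_\gamma)|\leq\mu_f(A_\gamma)\quad\text{for all }\gamma\in\Gamma\setminus\Gamma_f.
\]
\end{lemma}

\begin{proof}
The functional $(v,z)\mapsto f(v,z)-h_f(v)$ vanishes on $c_0(\kappa)$, so it has the form $g(z)$ with $g\in Z^*$. Multiplying $f$ by a constant, we may assume that $\|g\|\leq1$. Let $C\subset\mathbb R^\Gamma$ consist of all the vectors $(w_\gamma+\mu(A_\gamma))_\gamma$, where $w\in B_{\ell_2(\Gamma)}$ and $\mu$ is a free measure of mass at most $1$. The set $C$ is convex and compact in the product topology. Hence $D:=C-[0,\infty)^\Gamma$ is convex and closed.

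We claim that $(|g(e_\gamma)|)_\gamma\in D$. Otherwise, some $a\in c_{00}(\Gamma)$ satisfies
\[
\sum_\gamma a_\gamma|g(e_\gamma)|>\sup_{d\in D}\sum_\gamma a_\gamma d_\gamma.
\]
The supremum is finite, so $a\geq0$. It then equals $\|a\|_2+\|[\sum_\gamma a_\gamma\one_{A_\gamma}]\|$, which is at least $\|a\|_Z$. But the left-hand side is at most $\|a\|_Z$ by unconditionality, and the claim follows. Thus $|g(e_\gamma)|\leq w_\gamma+\mu(A_\gamma)$ for all $\gamma$, with $w$ and $\mu$ as above. Take $\mu_f:=\mu$ and let $\Gamma_f$ be the support of $w$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $\lambda$ be infinite, let $\nn\cdot$ be an equivalent $\SQeq\lambda$ norm on $X_{\mathscr A}$, and let $K$ be its dual unit ball. There is $\rho>0$ such that, for every $\Gamma_0\subset\Gamma$ with $|\Gamma_0|\leq\lambda$, some $y\in c_0(\kappa)$ with $\nn y=1$ satisfies
\begin{equation}\label{eq:witness}
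\rho\,|f(x_\gamma)|\leq1-h_f(y)\quad\text{for all }f\in K\text{ and }\gamma\in\Gamma_0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho>0$ with $\rho\nn{x_\gamma}\leq1$ for all $\gamma\in\Gamma$. The operator $H(v,z):=Jz$ from $X_{\mathscr A}$ to $\ell_2(\Gamma)$ has kernel $c_0(\kappa)$. Let $s$ be its norm with respect to $\nn\cdot$, and take $u_n$ with $\nn{u_n}=1$ and $\|Hu_n\|_2\to s$. Let $y$ be given by the $\SQeq\lambda$ property for the vectors $u_n$, $n\in\mathbb N$, and $x_\gamma/\nn{x_\gamma}$, $\gamma\in\Gamma_0$. By the parallelogram law,
\[
\|Hu_n\|_2^2+\|Hy\|_2^2=\tfrac12\big(\|H(u_n+y)\|_2^2+\|H(u_n-y)\|_2^2\big)\leq s^2.
\]
Hence $Hy=0$, that is, $y\in c_0(\kappa)$. Finally, $f(y)+|f(x_\gamma)|/\nn{x_\gamma}\leq1$ for $f\in K$ and $\gamma\in\Gamma_0$, which gives \eqref{eq:witness}.
\end{proof}

\section{Successor cardinals}\label{sec:successor}

Let $(\mu_\alpha)_{\alpha<\kappa}$ be a bounded family of measures on $\kappa$ with $\mu_\alpha(\{\alpha\})=0$, and let $\e>0$. Rosenthal's lemma \cite[Lemma 1.1]{Ro} provides a set $P$ of cardinality $\kappa$ such that $\mu_\alpha(P)<\e$ for all $\alpha\in P$. The following principle asks that fewer than $\kappa$ sets with the latter property cover $\kappa$.

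\begin{definition}
Let $\lambda$ be infinite and $\kappa=\lambda^+$. We denote by $\Ros(\kappa)$ the following statement. For every family $(\mu_\alpha)_{\alpha<\kappa}$ of measures on $\kappa$ with $\mu_\alpha(\{\alpha\})=0$, and every $\e>0$, there is a partition of $\kappa$ into at most $\lambda$ sets such that $\mu_\alpha(P)<\e$ whenever $P$ is the piece containing $\alpha$.
\end{definition}

Let $X_\kappa$ be the space $X_{\mathscr A}$ in which each subset of $\kappa$ is repeated $\kappa^+$ times. That is, $\Gamma=\mathcal P(\kappa)\times\kappa^+$ and $A_{(P,\xi)}=P$. It contains $c_0(\kappa)$ and has density $2^\kappa$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\lambda$ be an infinite cardinal and $\kappa=\lambda^+$. Consider the following statements:
\begin{itemize}
\item[(i)] There is a weak lifting on $\kappa$.
\item[(ii)] Every Banach space containing $c_0(\kappa)$ has an equivalent $\SQ\kappa$ norm.
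\item[(iii)] $X_\kappa$ has an equivalent $\SQ\kappa$ norm.
\item[(iv)] $\Ros(\kappa)$ fails.
\end{itemize}
Then {\rm(i)$\implies$(ii)$\implies$(iii)$\implies$(iv)}. If $\lambda$ is uncountable, the four statements are equivalent.
\end{theorem}

\begin{proof}
(i)$\implies$(ii) is Proposition \ref{prop:lifting}, and (ii)$\implies$(iii) is trivial.

(iii)$\implies$(iv). Suppose that $\Ros(\kappa)$ holds and that $\nn\cdot$ is an equivalent $\SQeq\lambda$ norm on $X_\kappa$. Let $K$ and $\rho$ be as in Lemma \ref{lem:witness}, and fix $\mu_f$ and $\Gamma_f$ for each $f\in K$ as in Lemma \ref{lem:functionals}.

\smallskip
\textbf{First step:} Choice of $\kappa$ many functionals.

For $f\in K$, let $\sigma(f)$ be the least ordinal $\sigma$ such that $h_f$ vanishes at every point of $[\sigma,\kappa)$. For $\delta<\kappa$, put
\[
\pi_\delta(f):=\big(h_f|_{[0,\delta]},\,|h_f|((\delta,\kappa))\big)\in\ell_1([0,\delta])\times\mathbb R.
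\]
The space on the right has a base of cardinality at most $\lambda$. For each member $O$ of this base that meets $\pi_\delta(K)$, choose $f\in K$ with $\pi_\delta(f)\in O$ and $\sigma(f)$ as small as possible. Let $\mathcal F_\delta$ be the set of chosen functionals. Then $|\mathcal F_\delta|\leq\lambda$, and for every $f\in K$ there is a sequence $(f_n)$ in $\mathcal F_\delta$ such that
\begin{equation}\label{eq:approx}
\pi_\delta(f_n)\to\pi_\delta(f)\quad\text{and}\quad\sigma(f_n)\leq\sigma(f)\text{ for all }n.
\end{equation}
The set $\mathcal F:=\bigcup_{\delta<\kappa}\mathcal F_\delta$ has cardinality at most $\kappa$. So there is $\xi<\kappa^+$ such that $\mathcal P(\kappa)\times\{\xi\}$ is disjoint from $\Gamma_f$ for all $f\in\mathcal F$. Writing $x_P:=x_{(P,\xi)}$, we have
\begin{equation}\label{eq:dom}
|f(x_P)|\geq|h_f(P)|-\mu_f(P)\quad\text{for all }f\in\mathcal F\text{ and }P\subset\kappa.
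\end{equation}

\smallskip
\textbf{Second step:} There is $\mathscr P\subset\mathcal P(\kappa)$ with $|\mathscr P|\leq\lambda$ such that
\begin{equation}\label{eq:norming}
\bigvee_{P\in\mathscr P}|f(x_P)|\geq\tfrac12|h_f|([\delta,\kappa))\quad\text{for all }\delta<\kappa\text{ and }f\in\mathcal F_\delta.
\end{equation}

For each $\alpha<\kappa$, consider the measures
\[
B\longmapsto(\mu_f+|h_f|)(B\setminus\{\alpha\}),\qquad f\in\bigcup_{\delta\leq\alpha}\mathcal F_\delta.
\]
There are at most $\lambda$ of them, so we can list them, possibly with repetitions, as $(\mu_{\alpha,i})_{i<\lambda}$. For each $i<\lambda$ and $n\geq1$, apply $\Ros(\kappa)$ to $(\mu_{\alpha,i})_{\alpha<\kappa}$ with $\e=1/n$. Let $\mathscr P$ consist of all finite unions of pieces taken from these partitions.

Fix $f\in\mathcal F_\delta$, a finite set $S\subset[\delta,\kappa)$ and $\eta>0$. Each $\alpha\in S$ lies in a piece $P_\alpha$ with $(\mu_f+|h_f|)(P_\alpha\setminus\{\alpha\})<\eta$. The set $P:=\bigcup_{\alpha\in S}P_\alpha\in\mathscr P$ contains $S$, and $(\mu_f+|h_f|)(P\setminus S)\leq|S|\eta$. Since $\mu_f(S)=0$, \eqref{eq:dom} gives $|f(x_P)|\geq|h_f(S)|-|S|\eta$. Letting $\eta\to0$ and taking the supremum over $S$, we obtain \eqref{eq:norming}.

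\smallskip
\textbf{Third step:} The contradiction.

Let $y\in c_0(\kappa)$ be given by Lemma \ref{lem:witness} for $\Gamma_0=\mathscr P\times\{\xi\}$. Take $f\in K$ with $f(y)=1$, and write $h:=h_f$ and $\sigma:=\sigma(f)$. Since $h(y)=1$, we have $\sigma>0$. Only finitely many coordinates of $y$ exceed $\rho/8$ in absolute value, so there is $\delta<\sigma$ such that
\[
|y(\alpha)|\leq\rho/8\quad\text{whenever }\delta<\alpha<\sigma.
\]
By the minimality of $\sigma$, the number $m:=|h|([\delta,\kappa))$ is positive. Take $(f_n)$ in $\mathcal F_\delta$ as in \eqref{eq:approx} and write $h_n:=h_{f_n}$. Both $h$ and $h_n$ are supported in $[0,\sigma)$. Therefore
\[
1-h_n(y)=(h-h_n)(y)\leq\|y\|_\infty\,|h-h_n|([0,\delta])+\frac\rho8\,(|h|+|h_n|)((\delta,\kappa)),
\]
and so $\limsup_n(1-h_n(y))\leq\rho m/4$. On the other hand, \eqref{eq:witness} and \eqref{eq:norming} give
\[
1-h_n(y)\geq\frac\rho2\,|h_n|([\delta,\kappa))\longrightarrow\frac{\rho m}2.
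\]
This contradiction proves (iii)$\implies$(iv).

\smallskip
(iv)$\implies$(i), for uncountable $\lambda$. Let $(\mu_\alpha)_{\alpha<\kappa}$ and $\e$ witness the failure of $\Ros(\kappa)$. Call an algebra $\mathcal B$ of subsets of $\kappa$ \emph{admissible} if $|\mathcal B|\leq\lambda$ and $\mathcal B$ separates points. Such algebras exist because $\kappa\leq2^\lambda$. Put
\[
m_\alpha(\mathcal B):=\inf\{\mu_\alpha(P):\alpha\in P\in\mathcal B\}.
\]
For each admissible $\mathcal B$ there is $\alpha$ with $m_\alpha(\mathcal B)\geq\e$. Otherwise we could choose, for every $\alpha$, a set $P_\alpha\in\mathcal B$ containing $\alpha$ with $\mu_\alpha(P_\alpha)<\e$. The fibres of the map $\alpha\mapsto P_\alpha$ would then form a partition as in $\Ros(\kappa)$.

We claim that there is an admissible $\mathcal B$ such that
\begin{equation}\label{eq:stable}
\text{for every admissible }\mathcal B'\supset\mathcal B\text{ there is }\alpha\text{ with }m_\alpha(\mathcal B')=m_\alpha(\mathcal B)>0.
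\end{equation}
If not, we can build an increasing chain $(\mathcal B_\zeta)_{\zeta<\omega_1}$ of admissible algebras such that $m_\alpha(\mathcal B_{\zeta+1})<m_\alpha(\mathcal B_\zeta)$ whenever $m_\alpha(\mathcal B_\zeta)>0$. Its union is admissible, since $\lambda\geq\aleph_1$. So some $\alpha$ satisfies $m_\alpha(\mathcal B_\zeta)\geq\e$ for all $\zeta$. This yields a strictly decreasing $\omega_1$-sequence of real numbers, which is impossible.

Fix $\mathcal B$ satisfying \eqref{eq:stable}. If $m_\alpha(\mathcal B)>0$, define
\[
g_\alpha(C):=\frac1{m_\alpha(\mathcal B)}\inf\{\mu_\alpha(C\cap P):\alpha\in P\in\mathcal B\}\qquad(C\subset\kappa).
\]
This is a probability measure, being the limit of a decreasing net of measures. It is free because $\mathcal B$ separates points and $\mu_\alpha(\{\alpha\})=0$. For the remaining $\alpha$, let $g_\alpha$ be any free probability measure.

Given $A\subset\ell_\infty(\kappa)$ with $|A|\leq\lambda$, take an admissible $\mathcal B'\supset\mathcal B$ containing the sets $\{a<t\}$ and $\{a>t\}$ for all $a\in A$ and $t\in\mathbb Q$. Let $\alpha$ be given by \eqref{eq:stable}. If $\alpha\in C\in\mathcal B'$, then $g_\alpha(C)\geq m_\alpha(\mathcal B')/m_\alpha(\mathcal B)=1$. Hence $g_\alpha(a)=a(\alpha)$ for all $a\in A$, and $(g_\alpha)_{\alpha<\kappa}$ is a weak lifting.
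\end{proof}

The \emph{transversal hypothesis} at $\kappa=\lambda^+$ asserts that there are $\kappa^+$ functions from $\kappa$ to $\lambda$, any two of which agree only on a bounded set. Using such functions to defeat $\kappa$ many measures goes back to Prikry's work on a problem of Ulam \cite{Pr}. Our measures are only finitely additive and may be concentrated on bounded sets, so a second colouring is needed.

\begin{proposition}\label{prop:TH}
The transversal hypothesis at $\kappa=\lambda^+$ implies $\Ros(\kappa)$, and hence the failure of $\Q\kappa$.
\end{proposition}

\begin{proof}
Let $(\phi_\xi)_{\xi<\kappa^+}$ witness the hypothesis, and fix $(\mu_\alpha)_{\alpha<\kappa}$ and $\e$ as in $\Ros(\kappa)$. As $\cf(\kappa)>\aleph_0$, the non-decreasing function $\beta\mapsto\mu_\alpha([0,\beta))$ is constant from some $\beta_\alpha<\kappa$ on. Thus $\mu_\alpha$ vanishes on the bounded subsets of $[\beta_\alpha,\kappa)$.

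For fixed $\alpha<\kappa$ and $i<\lambda$, the sets $\phi_\xi^{-1}(i)\cap[\beta_\alpha,\kappa)$, $\xi<\kappa^+$, have $\mu_\alpha$-null pairwise intersections. So only countably many of them have positive measure. Consequently, one of the functions $\phi=\phi_\xi$ satisfies
\begin{equation}\label{eq:tail}
\mu_\alpha\big(\phi^{-1}(i)\cap[\beta_\alpha,\kappa)\big)=0\quad\text{for all }\alpha<\kappa\text{ and }i<\lambda.
\end{equation}

Take a continuous, strictly increasing sequence $(\delta_\zeta)_{\zeta<\kappa}$ in $\kappa$ such that $\delta_0=0$ and $\beta_\alpha<\delta_\zeta$ whenever $\alpha<\delta_\zeta$. The intervals $I_\zeta:=[\delta_\zeta,\delta_{\zeta+1})$ partition $\kappa$. By recursion on $\zeta$, we define $d:\kappa\to\lambda$, injective on each $I_\zeta$, so that
\begin{equation}\label{eq:head}
\mu_\alpha\big(\{\beta<\delta_\zeta:d(\beta)=d(\alpha)\}\big)<\e\quad\text{for all }\alpha\in I_\zeta.
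\end{equation}
Once $d$ is known on $[0,\delta_\zeta)$, condition \eqref{eq:head} excludes only finitely many values for each $d(\alpha)$, $\alpha\in I_\zeta$. Enumerating $I_\zeta$ in order type at most $\lambda$, we can choose distinct permitted values one at a time.

Partition $\kappa$ into the fibres of $(\phi,d)$. Let $P$ be the fibre containing $\alpha\in I_\zeta$. The part of $P$ below $I_\zeta$ has $\mu_\alpha$-measure less than $\e$, by \eqref{eq:head}. The part in $I_\zeta$ is $\{\alpha\}$, and the part above $I_\zeta$ is $\mu_\alpha$-null by \eqref{eq:tail}. Hence $\mu_\alpha(P)<\e$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:L}
Assume $V=L$, and let $\lambda<\kappa$ be infinite cardinals.
\begin{itemize}
\item[(a)] $\Q\kappa$ holds if, and only if, $\kappa$ is a limit cardinal. If $\kappa$ is a successor, then $X_\kappa$ is a counterexample of density $\kappa^+$.
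\item[(b)] Every Banach space containing $c_0(\kappa)$ has an equivalent $\SQeq\lambda$ norm if, and only if, $2^\lambda<\kappa$.
\end{itemize}
\end{corollary}

\begin{proof}
In $L$, GCH holds, and for every infinite $\lambda$ there is a $\lambda^+$-Kurepa tree \cite[Chapter IV, \S3]{De}. This is a tree of height $\lambda^+$, with levels of cardinality at most $\lambda$ and with at least $\lambda^{++}$ cofinal branches. If each level is labelled injectively by elements of $\lambda$, the branches witness the transversal hypothesis at $\lambda^+$. By Proposition \ref{prop:TH} and Theorem \ref{thm:main}, $X_{\lambda^+}$ has no equivalent $\SQeq\lambda$ norm. This proves the negative statements, since $\lambda<\kappa\leq2^\lambda$ forces $\kappa=\lambda^+$. The positive ones follow from Theorem \ref{thm:positive}, as every limit cardinal is a strong limit.
\end{proof}

\begin{corollary}\label{cor:huge}
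If ZFC is consistent with a huge cardinal, then it is consistent that GCH holds and $\Q\kappa$ is true for every uncountable $\kappa$ which is not the successor of a singular cardinal.
\end{corollary}

\begin{proof}
Relative to a huge cardinal, Eskew and Hayut \cite[Main Theorem]{EH} obtained a model of GCH in which $\lambda^+$ carries a normal $\lambda^+$-dense ideal for every regular $\lambda$. In this model, apply Example \ref{ex:lifting}(b) and Proposition \ref{prop:lifting} to the successors of regular cardinals, and Theorem \ref{thm:positive}(b) to the limit cardinals.
\end{proof}

Some large cardinal assumption is needed here. By Proposition \ref{prop:TH}, $\Q{\aleph_1}$ rules out Kurepa trees, and then $\aleph_2$ is inaccessible in $L$ by a theorem of Solovay (see \cite[Chapter 27]{Je}).

\section{Spaces of small density}\label{sec:density}

We return to the setting of \cite[Theorem 3.6]{ACLLR}. That theorem gives an $\SQ\kappa$ norm when $\kappa$ is uncountable and regular. Together with Theorem \ref{thm:positive}(b), it yields the following characterisation.

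\begin{corollary}\label{cor:GCH}
Let $\kappa$ be an uncountable cardinal which is regular or a strong limit; under GCH, this includes all uncountable cardinals. A Banach space of density $\kappa$ contains $c_0(\kappa)$ if, and only if, it has an equivalent $\SQ\kappa$ norm.
\end{corollary}

Without assumptions on cardinal arithmetic, neither the density nor the cardinal $\cf(\kappa)$ in \cite[Theorem 3.6]{ACLLR} can be increased.

\begin{theorem}\label{thm:forcing}
For every uncountable cardinal $\kappa$ there is a ccc forcing extension with a Banach space $X$ containing $c_0(\kappa)$ such that:
\begin{itemize}
\item[(a)] if $\kappa$ is regular, then $X$ has density $\kappa^+$ and has no equivalent $\SQeq{\aleph_0}$ norm;
\item[(b)] if $\kappa$ is singular, then $X$ has density $\kappa$ and has no equivalent $\SQeq{\cf(\kappa)}$ norm.
\end{itemize}
\end{theorem}

The forcing adds functions whose fibres have many finite intersections, in the spirit of the strongly almost disjoint functions of Zapletal \cite{Za}. We use Todorcevic's theorem \cite{To}: for regular $\theta$, the pairs from $\theta^+$ can be coloured with $\theta^+$ colours so that every subset of cardinality $\theta^+$ realises all colours. We also use the Erd\H{o}s--Dushnik--Miller theorem \cite[Theorem 9.7]{Je}: an infinite graph with no independent set of full cardinality has an infinite clique.

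\begin{proof}
If $\kappa$ is regular, let $\Theta:=\{\kappa\}$. Otherwise, let $\Theta$ be a cofinal subset of $\kappa$ of cardinality $\cf(\kappa)$, consisting of uncountable regular cardinals. Take pairwise disjoint sets $\Lambda_\theta$, $\theta\in\Theta$, with $|\Lambda_\theta|=\theta^+$, and let $\Lambda$ be their union. By Todorcevic's theorem, we can assign to each pair $\{\xi,\eta\}\subset\Lambda_\theta$ a colour $(F_{\xi\eta},n_{\xi\eta})\in[\theta]^{<\omega}\times\omega$ so that every subset of $\Lambda_\theta$ of cardinality $\theta^+$ realises all these colours.

\smallskip
\textbf{First step:} The forcing.

A condition is a pair $(p,s)$, where $p$ is a finite partial function from $\bigcup_\theta(\Lambda_\theta\times\theta)$ to $\omega$ and $s$ is a finite subset of $\bigcup_\theta[\Lambda_\theta]^2$, such that
\begin{equation}\label{eq:promise}
\{\xi,\eta\}\in s\ \text{ and }\ p(\xi,\beta)=p(\eta,\beta)=n_{\xi\eta}\quad\implies\quad\beta\in F_{\xi\eta}.
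\end{equation}
A stronger condition has larger $p$ and $s$. The \emph{rows} of $(p,s)$ are the elements of $\Lambda$ occurring in $p$ or $s$. Its \emph{columns} are the ordinals $\beta$ such that $p(\xi,\beta)$ is defined for some $\xi$.

Suppose that $(p,s)$ and $(p',s')$ have $U$ as their set of common rows and $C$ as their set of common columns. Suppose also that $p|_{U\times C}=p'|_{U\times C}$ and $s\cap[U]^2=s'\cap[U]^2$. Then $(p\cup p',s\cup s')$ is a condition. Indeed, by symmetry it suffices to check \eqref{eq:promise} for $\{\xi,\eta\}\in s$ and a column $\beta$ where $p\cup p'$ is defined at both $(\xi,\beta)$ and $(\eta,\beta)$. If $\beta$ is a column of $p$, both entries belong to $p$. If it is not, both belong to $p'$, so $\xi,\eta\in U$ and $\{\xi,\eta\}\in s'$. In either case \eqref{eq:promise} is inherited.

By the $\Delta$-system lemma, any family of conditions indexed by an uncountable regular cardinal has a subfamily of the same size in which the union of any two members is a condition. In particular, the forcing is ccc.

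A new entry can always be added with a value outside the range of $p$. Hence the generic filter gives functions $\phi_\xi:\theta\to\omega$ for $\xi\in\Lambda_\theta$, and the restrictions $\phi_\xi|_\omega$, $\xi\in\Lambda$, are distinct. So $2^{\aleph_0}\geq\kappa$ in the extension.

\smallskip
\textbf{Second step:} In the extension, if $\mu$ is a free measure on $\kappa$, $\theta\in\Theta$ and $n<\omega$, then $\mu(\phi_\xi^{-1}(n))>0$ for at most $\theta$ many $\xi\in\Lambda_\theta$.

We first show that every $\Xi\subset\Lambda_\theta$ of cardinality $\theta^+$ contains distinct $\xi,\eta$ for which $\phi_\xi^{-1}(n)\cap\phi_\eta^{-1}(n)$ is finite. Let a condition force that $\dot\Xi$ is a subset of $\Lambda_\theta$ of cardinality $\theta^+$. For $\theta^+$ many $\xi$, it has an extension $(p_\xi,s_\xi)$ forcing $\xi\in\dot\Xi$. After thinning out, the union of any two of these extensions is a condition, and all of them have the same set $F$ of columns below $\theta$. Among the remaining indices, choose a pair $\{\xi,\eta\}$ of colour $(F,n)$. Then
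\[
\big(p_\xi\cup p_\eta,\ s_\xi\cup s_\eta\cup\{\{\xi,\eta\}\}\big)
\]
is a condition. It forces that $\xi,\eta\in\dot\Xi$ and that $\phi_\xi^{-1}(n)\cap\phi_\eta^{-1}(n)\subset F$, as desired.

If the assertion of this step failed, there would be $\e>0$ such that $\mu(\phi_\xi^{-1}(n))\geq\e$ for $\theta^+$ many $\xi$. By the previous paragraph and the Erd\H{o}s--Dushnik--Miller theorem, infinitely many of these sets would have pairwise finite intersections. This is impossible, since $\mu$ is free and finite.

\smallskip
\textbf{Third step:} The space.

Work in the extension. As $\kappa\leq2^{\aleph_0}$, there is a countable algebra $\mathcal B$ of subsets of $\kappa$ that separates points. Put
\[
\Gamma:=\Lambda\times\omega\times\mathcal B,\qquad A_{(\xi,n,B)}:=\phi_\xi^{-1}(n)\cap B,
\]
and let $X:=X_{\mathscr A}$ for this family. Its density is $|\Lambda|$, which is $\kappa^+$ in case (a) and $\kappa$ in case (b).

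Let $\lambda:=|\Theta|\vee\aleph_0$ and suppose that $X$ has an equivalent $\SQeq\lambda$ norm. Let $K$ and $\rho$ be as in Lemma \ref{lem:witness}. Choose $(f_\beta)_{\beta<\kappa}$ in $K$ so that $\{h_{f_\beta}:\beta<\kappa\}$ is norm dense in $\{h_f:f\in K\}\subset\ell_1(\kappa)$. By the second step, for each $\theta\in\Theta$ there is $\xi_\theta\in\Lambda_\theta$ such that
\[
\mu_{f_\beta}(\phi_{\xi_\theta}^{-1}(n))=0\quad\text{and}\quad(\xi_\theta,n,B)\notin\Gamma_{f_\beta}
\]
for all $\beta<\theta$, $n<\omega$ and $B\in\mathcal B$. For these indices, Lemma \ref{lem:functionals} gives
\begin{equation}\label{eq:exact}
f_\beta(x_{(\xi_\theta,n,B)})=h_{f_\beta}\big(\phi_{\xi_\theta}^{-1}(n)\cap B\big).
\end{equation}

Let $y\in c_0(\kappa)$ be given by Lemma \ref{lem:witness} for $\Gamma_0:=\{\xi_\theta:\theta\in\Theta\}\times\omega\times\mathcal B$. Given $\alpha,\beta<\kappa$, take $\theta\in\Theta$ above both and let $n:=\phi_{\xi_\theta}(\alpha)$. As $B$ decreases along the members of $\mathcal B$ containing $\alpha$, the right-hand side of \eqref{eq:exact} tends to $h_{f_\beta}(\{\alpha\})$. By \eqref{eq:witness}, we get $\rho|h_{f_\beta}(\{\alpha\})|\leq1-h_{f_\beta}(y)$. By density,
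\[
\rho\,|h_f(\{\alpha\})|\leq1-h_f(y)\quad\text{for all }f\in K\text{ and }\alpha<\kappa.
\]
If $f\in K$ satisfies $f(y)=1$, this gives $h_f=0$, although $h_f(y)=1$. This contradiction completes the proof.
\end{proof}

In particular, the statement that every space of density $\aleph_\omega$ containing $c_0(\aleph_\omega)$ has an equivalent $\SQ{\aleph_\omega}$ norm is independent of ZFC. No large cardinals are needed for this.

Our results leave the following points undecided.

\begin{question}
\begin{itemize}
\item[(a)] Are the four statements of Theorem \ref{thm:main} also equivalent for $\kappa=\aleph_1$?
\item[(b)] Is there a similar characterisation of $\Q\kappa$ at limit cardinals which are not strong limits? Both alternatives can occur there, by Example \ref{ex:lifting}(a) and Theorem \ref{thm:forcing}.
\item[(c)] Is it consistent that $\Q\kappa$ holds for all uncountable $\kappa$, including the successors of singular cardinals?
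\end{itemize}
\end{question}

\end{document}
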